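\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pk}{\mathbb{P}_\kappa}
\newcommand{\Ek}{\mathbb{E}_\kappa}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{High-frequency acoustic scattering by fractal screens and obstacles: dimension laws and log-periodic asymptotics}
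\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-frequency behaviour of plane wave scattering by sound-soft fractals in $\R^3$. For an Ahlfors regular scatterer of dimension $d$ we prove that, for most wavevectors, the total cross section has exact order $k^{d-2}$ if $1<d<2$ and exact order one if $d>2$, where $k$ is the wavenumber. For self-similar scatterers with $1<d<2$ we find the leading term. The induced source is asymptotically the incident wave times Hausdorff measure times $k^{d-1}A$, where $A$ is a function of the wavevector that is invariant under the scalings of the fractal. This is a fractal counterpart of the Kirchhoff approximation, and it gives a log-periodic law for the cross section. For planar screens no averaging in $k$ is needed, and we also prove the power law for the angular distribution of scattered energy that is used experimentally to measure fractal dimension. The results concern the exact boundary value problem, and no assumption is made about trapping.
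\end{abstract}

\section{Introduction}\label{sec:intro}
We study the Helmholtz equation
\begin{equation}\label{he}
\Delta u+k^2u=0
\end{equation}
outside a fractal, in the limit $k\to\infty$. The scatterer is a compact set $\Gamma\subset\R^3$ whose complement $D$ is connected. We call $\Gamma$ a \emph{screen} if it lies in the plane $x_3=0$. Connectedness of $D$ is automatic for screens and for sets of Hausdorff dimension less than two. We write wavevectors as $\bk=k\theta$, with $k>0$ and $\theta\in\Sp$, and set $e_\bk(x):=\re^{\ri\bk\cdot x}$.

\begin{defn}[Problem $\mathsf D$]
Given $\bk\ne0$, find $u\in H^1_{\rm loc}(\R^3)$ which satisfies \eqref{he} in $D$, the Sommerfeld radiation condition, and $u+e_\bk=0$ on $\Gamma$ (in the sense of \S\ref{sec:ie}).
\end{defn}

This problem has exactly one solution \cite{Cae}. It has the form $u=-\cS_k\phi_\bk$, where $\cS_k$ is convolution with $\re^{\ri k|x|}/(4\pi|x|)$ and $\phi_\bk\in H^{-1}(\R^3)$ is supported in $\Gamma$. With $\langle\cdot,\cdot\rangle$ the bilinear duality pairing, the far-field pattern and the total cross section are
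\[
u^\infty(\bk,\omega):=-\frac1{4\pi}\langle\phi_\bk,e_{-k\omega}\rangle,\qquad
\sigma(\bk):=\int_{\Sp}|u^\infty(\bk,\omega)|^2\,\rd\omega .
\]
We write $\sigma_\alpha(\bk)$ for the same integral taken over $|\omega-\theta|\le\alpha$.

The set $\Gamma$ is a \emph{$d$-set} if $d$-dimensional Hausdorff measure on $\Gamma$ can be normalised to a probability measure $\mu$ with $cr^d\le\mu(B_r(x))\le Cr^d$ for $x\in\Gamma$, $0<r\le1$. We assume $d>1$, since otherwise $u=0$ \cite{Cae}. We call $\Gamma$ \emph{self-similar} if
\[
\Gamma=\bigcup_{m=1}^M s_m(\Gamma),\qquad s_m(x)=L_mx+t_m,\quad L_m=\rho_mO_m,
\]
where $0<\rho_m<1$, $O_m$ is orthogonal, and the open set condition holds: for some non-empty bounded open $U$, the sets $s_m(U)$ are disjoint subsets of $U$. Then $\Gamma$ is a $d$-set, with $\sum_m\rho_m^d=1$.

\begin{example}
The middle-third Cantor dust, the Koch curve, and the Sierpinski triangle and carpet are self-similar screens with $1<d<2$. Non-planar examples are the Sierpinski tetrahedra with contraction ratio $1/4<\rho\le1/2$, for which $1<d\le2$, and the Menger sponge, for which $d>2$.
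\end{example}

\subsection{Main results and outline of the paper}
Let $\Pk$ be the probability measure on wavevectors for which $k$ is uniform on $[\kappa,2\kappa]$ and $\theta$ is independent and uniform on $\Sp$. Let $\Ek$ be the corresponding mean. Our first result needs no self-similarity.

\begin{thm}\label{thm:dim}
Let $\Gamma$ be a $d$-set, $1<d\le3$. For every $\eps>0$ there is $C$ such that, for all $\kappa\ge C$ and all $\bk$ outside a set of $\Pk$-measure at most $\eps$,
\[
\begin{cases}
C^{-1}k^{d-2}\le\sigma(\bk)\le Ck^{d-2},&d<2,\\
C^{-1}(\log k)^{-2}\le\sigma(\bk)\le C,&d=2,\\
C^{-1}\le\sigma(\bk)\le C,&d>2.
\end{cases}
\]
\end{thm}

Our main result identifies the leading term.

\begin{thm}\label{thm:ss}
Let $\Gamma$ be self-similar, $1<d<2$. There is a measurable $A:\R^3\setminus\{0\}\to\mathbb C$, with $\sup_\kappa\Ek|A|<\infty$ and
\begin{equation}\label{inv}
A(L_m^T\bk)=A(\bk),\qquad m=1,\dots,M,
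\end{equation}
such that
\begin{equation}\label{kirch}
\lim_{\kappa\to\infty}\Ek\sup_{\|b\|_{C^1(\R^3)}\le1}\Big|k^{1-d}\langle\phi_\bk,b\,e_{-\bk}\rangle-A(\bk)\int b\,\rd\mu\Big|=0 .
\end{equation}
The function $p:=-\im A$ is positive $\Pk$-almost everywhere for each $\kappa$, and
\begin{equation}\label{law}
\lim_{\kappa\to\infty}\Ek\big|k^{2-d}\sigma(\bk)-p(\bk)\big|=0 .
\end{equation}
If $L_m=\rho I$ for all $m$, the mean in \eqref{law} is $O(\kappa^{-\gamma})$ for some $\gamma>0$, and one can take $\gamma=1-d/2$ if the sets $s_m(\Gamma)$ are disjoint.
\end{thm}

Formula \eqref{kirch} says that $\phi_\bk\approx k^{d-1}A(\bk)e_\bk\,\mu$. It replaces the Kirchhoff approximation $\phi_\bk\approx-2\ri k|\theta_3|e_\bk\,\rd s$ for a classical screen. Taking $b=e_{k(\theta-\omega)}$ gives the diffraction pattern
\[
u^\infty(\bk,\omega)=-\frac{k^{d-1}}{4\pi}\Big(A(\bk)\int\re^{\ri k(\theta-\omega)\cdot y}\,\rd\mu(y)+o(1)\Big),
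\]
where, for each fixed $Q$, the supremum of the $o(1)$ term over $|\omega-\theta|\le Q/k$ tends to zero in mean. If $L_m=\rho I$ for all $m$, then $A$ and $p$ are periodic in $\log k$. Example \ref{ex:osc} shows that they can be non-constant in $k$. If $L_m=\rho_mI$ and some ratio $\log\rho_m/\log\rho_{m'}$ is irrational, then by \eqref{inv} they depend only on $\theta$, up to a null set.

For screens the average over $k$ can be removed, and we can follow the scattered energy through all angles.

\begin{thm}\label{thm:screen}
Let the screen $\Gamma$ be a $d$-set, $1<d<2$.
\begin{enumerate}[(i)]
\item Theorem \ref{thm:dim}, and Theorem \ref{thm:ss} if $\Gamma$ is self-similar, remain true when $\Pk$ is the uniform probability measure on the sphere $|\bk|=\kappa$.
\item For every $\theta$ with $\theta_3\ne0$,\quad $\displaystyle\lim_{k\to\infty}\frac{\log\sigma(k\theta)}{\log k}=d-2$.
\item For every $\eps>0$ there is $C$ such that, for each $k\ge2$ and all $\theta$ outside a set of measure at most $\eps$ (depending on $k$),
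\[
C^{-1}k^{d-2}\alpha^{2-d}\le\sigma_\alpha(k\theta)\le Ck^{d-2}\alpha^{2-d}\qquad\text{for all }1/k\le\alpha\le2 .
\]
\end{enumerate}
\end{thm}

For the Sierpinski triangle, for instance, the cross section averaged over $\theta$ equals $k^{d-2}(\bar p(k)+O(k^{-\gamma}))$ for all large $k$, where $d=\log3/\log2$ and $\bar p(2k)=\bar p(k)>0$.

Our last result concerns $d\ge2$. Let $\pi_\theta$ be orthogonal projection onto $\theta^\perp$, and let $|\pi_\theta\Gamma|$ be the area of the shadow.

\begin{thm}\label{thm:shadow}
\begin{enumerate}[(i)]
\item If $\Gamma$ is a purely unrectifiable $2$-set then $\Ek\sigma\to0$ as $\kappa\to\infty$.
\item If $\Gamma$ is self-similar, $d>2$, and the $O_m$ generate a finite group, then for almost every $\theta$
\[
\lim_{\kappa\to\infty}\frac1\kappa\int_0^\kappa\sigma(k\theta)\,\rd k=2|\pi_\theta\Gamma| .
\]
\end{enumerate}
\end{thm}

After preliminaries in \S\ref{sec:prelim}, we prove in \S\ref{sec:field} a pointwise mean-square bound on the field scattered by an arbitrary compact set. This bound takes the place of resolvent estimates. In \S\ref{sec:forward} we estimate the forward amplitude, and in \S\ref{sec:dim} we deduce Theorem \ref{thm:dim}. In \S\ref{sec:ss} we show that, for $d<2$, the pieces of a self-similar set scatter almost independently. This leads to a renewal equation and to Theorem \ref{thm:ss}. Theorem \ref{thm:screen}(i) is proved along the way, its other parts in \S\ref{sec:screen}, and Theorem \ref{thm:shadow} in \S\ref{sec:shadow}.

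\subsection{Motivation and background}
Chandler-Wilde and Hewett \cite{CH14,CH18} gave well-posed formulations of scattering by arbitrary bounded planar screens, and in \cite{CH14} proved $k$-explicit coercivity estimates. One of their motivations was the multi-band behaviour of fractal antennas. Another, recalled in \cite{CH18}, was Berry's proposal \cite{Berry} that waves diffracted by fractals should have high-frequency asymptotics of their own. Since a fractal has structure at the scale of every wavelength, ray methods do not apply, and the Kirchhoff approximation is zero for a screen of zero area. Theorem \ref{thm:ss} supplies such asymptotics, with \eqref{inv} expressing the multi-band property.

Later work has produced convergent numerical methods and a theory for general compact obstacles \cite{CHMB,Cae}, as well as high-frequency computations for prefractals \cite[\S7.3]{GHHP}. The strongest $k$-explicit results for general obstacles that we know of are those of Chandler-Wilde and Sadeghi \cite{CS}. They show that the norm of the inverse integral operator can grow arbitrarily fast along a sequence of wavenumbers, and is $O(k^{8+\delta})$ outside a set of small measure. Such bounds do not determine the size of the scattered field. Sleeman and Hua \cite{SH} studied a different quantity, the scattering phase of a solid obstacle with fractal boundary. For smooth strictly convex obstacles $\sigma$ tends to twice the shadow area \cite{MT}. This can fail without convexity \cite{LSV}, and for general obstacles upper bounds are known after averaging in $k$ \cite{ES,LV}.

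Our exponents agree with predictions from physics. By a mean-field calculation for clusters of small spheres, Berry and Percival \cite{BP} found a transition at $d=2$, below which the cross section of a large cluster is proportional to the number of spheres. Correspondingly, $k^{d-2}$ is the number of wavelength-sized cells meeting $\Gamma$ times the area of one cell. Theorem \ref{thm:screen}(iii) is the integrated form of the law $|u^\infty|^2\propto q^{-d}$, $q=k|\omega-\theta|$, used to measure fractal dimension \cite{Sor}. That law is normally derived from the Born or Fraunhofer approximation; see also \cite{ACH} for the Born far field of self-similar penetrable media. To our knowledge none of these laws has been proved before for the exact boundary value problem.

Several of our tools are borrowed. Dispersion relations for the forward amplitude are classical \cite{Nus}. Denisov and Kupin \cite{DK} used analyticity in $k$ and diffusions with drift to study absolutely continuous spectrum, and closely related drift operators appear in \S\S\ref{sec:field}--\ref{sec:forward}. Averaging an energy over directions is Kaufman's method for projection theorems \cite[Chap.~9]{Mat}. Renewal equations are standard in fractal spectral asymptotics \cite{LeVa}. The main new steps are Proposition \ref{prop:key}, Lemma \ref{lem:add}, and the passage from the forward amplitude to $\sigma$ in \S\ref{sec:dim}.

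We treat only the sound-soft acoustic problem. We do not know whether Theorem \ref{thm:screen}(iii) has a non-planar analogue, or whether $p$ is non-constant in $k$ for the Sierpinski triangle.

\section{Preliminaries}\label{sec:prelim}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\Gamma$ and, where relevant, the maps $s_m$. Fourier transforms are unitary.

\subsection{Function spaces and the integral equation}\label{sec:ie}
We use the norms
\[
\|v\|_{H^s_\kappa}^2:=\int(\kappa^2+|\xi|^2)^s|\hat v|^2\,\rd\xi,\qquad
\|v\|_{\kappa,E}^2:=\int_E\big(|\nabla v|^2+\kappa^2|v|^2\big).
\]
For a bounded set $E$ let $E(t)$ be its open $t$-neighbourhood. A \emph{cut-off for $E$ at scale $t$} is a function $\chi\in C_0^\infty(E(t))$ with $0\le\chi\le1$, equal to $1$ near $\overline E$, whose derivatives of order $j\le2$ are bounded by an absolute constant times $t^{-j}$. We write $\chi_\kappa$ for a cut-off for $\Gamma$ at scale $1/\kappa$.

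Let $H^{-1}_\Gamma$ consist of the elements of $H^{-1}(\R^3)$ supported in $\Gamma$. If $v$ is $H^1$ near $\Gamma$, we say that \emph{$v=0$ on $\Gamma$} when $\langle\psi,v\rangle=0$ for all $\psi\in H^{-1}_\Gamma$. Equivalently, $v$ agrees near $\Gamma$ with an element of the closure of $C_0^\infty(D)$ in $H^1(\R^3)$. This property is preserved by conjugation, by multiplication by smooth functions and, for real $v$, by truncations that fix $0$.

The potential $\cS_k$ maps $H^{-1}_\Gamma$ to $H^1_{\rm loc}(\R^3)$, and
\begin{equation}\label{sym}
-(\Delta+k^2)\cS_k\psi=\psi,\qquad\langle\psi,\cS_k\psi'\rangle=\langle\psi',\cS_k\psi\rangle .
\end{equation}
The bilinear form in \eqref{sym} defines an operator $S_k$ from $H^{-1}_\Gamma$ to its dual, which is an entire function of $k$. It is invertible for $k>0$ because $D$ is connected \cite[\S3.1]{Cae}, and for $k<0$ by conjugation. For $\im k>0$ or $k=0$ it is invertible by the Lax--Milgram lemma, since the symbol $(|\xi|^2-k^2)^{-1}$ takes values in a sector of opening less than $\pi$. Thus the equation ``$\cS_k\psi=g$ on $\Gamma$'' is uniquely solvable in a neighbourhood of $\{\im k\ge0\}$, and the solution is analytic in $k$ if $g$ is.

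We set $w_\bk:=\cS_k\phi_\bk$, so that $w_\bk=e_\bk$ on $\Gamma$. The \emph{forward amplitude} is the continuous function
\[
F(\bk):=\langle\phi_\bk,e_{-\bk}\rangle .
\]
For fixed $\theta$ we write $F_\theta(k)$ for the analytic continuation of $k\mapsto F(k\theta)$.

\subsection{Fourier representation for screens}
If $\Gamma$ is a screen, the elements of $H^{-1}_\Gamma$ are the distributions $\psi\otimes\delta(x_3)$ with $\psi\in H^{-1/2}(\R^2)$ supported in $\Gamma$ \cite[Lemma 3.39]{McL}. We identify the two, so that $\|\psi\|^2_{H^{-1/2}_k(\R^2)}=2\|\psi\|^2_{H^{-1}_k(\R^3)}$. By \cite[Theorem 4.1]{CH14} and density,
\[
\langle\overline{\psi'},\cS_k\psi\rangle=\frac\ri2\int_{\R^2}\frac{\hat\psi\,\overline{\hat\psi'}}{Z}\,\rd\xi,\qquad k>0,
\]
where $Z(\xi)=\sqrt{k^2-|\xi|^2}$ lies on the positive real or positive imaginary axis. Put $\cE(\psi):=\int|\hat\psi|^2/|Z|$. As in \cite[Theorem 5.3]{CH14}, it follows that
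\begin{equation}\label{coer}
2\|\psi\|^2_{H^{-1}_k}\le\cE(\psi)\le2\sqrt2\,|\langle\overline\psi,\cS_k\psi\rangle| .
\end{equation}
Since $\cS_k\phi_\bk=e_\bk$ on $\Gamma$, we have $\cE(\phi_\bk)\le2\sqrt2|F(\bk)|$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{var}
|\langle\psi,e_{-\bk}\rangle|^2=|\langle\overline\psi,\cS_k\phi_\bk\rangle|^2\le\cE(\psi)\,|F(\bk)|,\qquad\psi\in H^{-1}_\Gamma .
\end{equation}

\subsection{$d$-sets and Herglotz functions}
For a $d$-set with $d>1$, a covering argument and a dyadic decomposition give
\begin{gather}
|\Gamma(t)\cap B_r(x)|\le Ct^{3-d}r^d,\qquad x\in\R^3,\quad0<t\le\min(r,1),\label{vol}\\
\|f\mu\|_{H^{-1}_\kappa}^2\le\|f\|_\infty^2\iint\frac{\re^{-\kappa|x-y|}}{4\pi|x-y|}\,\rd\mu\,\rd\mu\le C\|f\|_\infty^2\,\kappa^{1-d},\qquad\kappa\ge1 .\label{mu}
\end{gather}
In particular $\|\chi_ke_{-\bk}\|^2_{H^1_k}\le Ck^{d-1}$. If the $d$-set is a screen, \eqref{coer} therefore implies
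\begin{equation}\label{apriori}
\|\phi_\bk\|^2_{H^{-1}_k}+|F(\bk)|\le Ck^{d-1},\qquad k\ge1 .
\end{equation}

A \emph{Herglotz function} is an analytic function $g$ on $\{\im k>0\}$ with $\im g\ge0$. Its imaginary part dominates the Poisson integral of its boundary values. Hence
\begin{equation}\label{herg}
\frac1\kappa\int_\kappa^{2\kappa}\im g\,\rd k\le5\pi\im g(\ri\kappa),\qquad
\frac1\kappa\int_\kappa^{2\kappa}|g|^{-1/2}\,\rd k\le5\sqrt2\,\pi\,|g(\ri\kappa)|^{-1/2}.
\end{equation}
For the second inequality, in which we assume $\im g(\ri\kappa)>0$, apply the first to $\re^{\ri\pi/4}(-1/g)^{1/2}$, whose argument lies in $[\pi/4,3\pi/4]$.

\medskip
\noindent\emph{Convention.} In \S\S\ref{sec:field}--\ref{sec:screen}, when $\Gamma$ is a screen of dimension less than two, $\Pk$ may also be read as the uniform measure on $|\bk|=\kappa$. We call this the \emph{screen case}. It needs a separate argument only in Propositions \ref{prop:key} and \ref{prop:F}, and carrying it along proves Theorem \ref{thm:screen}(i).

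\section{$k$-explicit analysis of the scattered field}\label{sec:field}
Our starting point is a weighted energy identity. Fix $x\in D$ and write $r=r(y):=|y-x|$.

\begin{lem}\label{lem:energy}
Let $k\ne0$, $\tau:=\im k\ge0$ and $\psi\in H^{-1}_\Gamma$. Put $w:=\cS_k\psi$, $v:=r\re^{-\ri kr}w$ and $v^\infty(\omega):=\lim_{R\to\infty}v(x+R\omega)$. Then
\[
\im\Big(-\frac1k\langle\psi,\re^{2\tau r}\overline w\rangle\Big)=\frac\tau{|k|^2}\int_{\R^3}\frac{|\nabla v|^2}{r^2}+\int_{\Sp}|v^\infty|^2 .
\]
\end{lem}
\begin{proof}
From the kernel of $\cS_k$ we see that $v=v^\infty+O(1/r)$ and $\nabla v=O(1/r)$ at infinity. Also $v=O(r)$ near $x$. Green's formula gives, for large $R$,
\[
\langle\psi,\re^{2\tau r}\overline w\rangle=\int_{r<R}\re^{2\tau r}\big(|\nabla w|^2+2\tau\overline w\,\partial_rw-k^2|w|^2\big)-\int_{r=R}\re^{2\tau r}\overline w\,\partial_rw .
\]
Multiply by $-\overline k$ and take imaginary parts. The surface term tends to $|k|^2\int|v^\infty|^2$. The volume integrand becomes
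\[
\tau\re^{2\tau r}|\nabla w-\ri kw\nabla r|^2=\tau|\nabla(v/r)|^2=\tau r^{-2}\big(|\nabla v|^2-\partial_r(|v|^2/r)\big),
\]
and the last term integrates to zero.
\end{proof}

For $k>0$ and $\psi=\phi_\bk$ the lemma is the optical theorem,
\begin{equation}\label{opt}
\sigma(\bk)=-\im F(\bk)/k .
\end{equation}
Applying it to an incident spherical wave gives the following bound.

\begin{prop}\label{prop:key}
There is an absolute constant $C$ such that, for every $\Gamma$, $x\in D$ and $\kappa>0$,
\[
\Ek|w_\bk(x)|^2\le C\Big(\frac1{\kappa\dist(x,\Gamma)}+\kappa\int_{\Gamma(1/\kappa)}\frac{\rd y}{|x-y|^2}\Big).
\]
\end{prop}
\begin{proof}
Let $a_k:=\re^{\ri kr}/r$, let $\psi_k\in H^{-1}_\Gamma$ solve $\cS_k\psi_k=a_k$ on $\Gamma$, and define the analytic function
\[
W_x(k):=\langle\psi_k,a_{-k}\rangle .
\]
Since $a_{-k}=\re^{2\tau r}\overline{a_k}$, Lemma \ref{lem:energy} with $\psi=\psi_k$ shows that $-W_x(k)/k$ is a Herglotz function. For $k>0$, \eqref{sym} gives
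\[
4\pi w_\bk(x)=\langle\phi_\bk,a_k\rangle=\langle\phi_\bk,\cS_k\psi_k\rangle=\langle\psi_k,e_\bk\rangle .
\]
Thus $|w_{k\theta}(x)|=|v^\infty(-\theta)|$, and
\begin{equation}\label{recip}
\int_{\Sp}|w_{k\theta}(x)|^2\,\rd\theta=\im\big(-W_x(k)/k\big).
\end{equation}
By \eqref{herg}, $\Ek|w_\bk(x)|^2\le CW_x(\ri\kappa)/\kappa$.

Let $\delta:=\dist(x,\Gamma)$ and $\chi:=\chi_\kappa\,\zeta(r/\delta)$, where $\zeta$ is a fixed smooth function equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Then $\chi=1$ near $\Gamma$, and
\[
X:=\int r^{-2}\big(|\nabla\chi|^2+\kappa^2\chi^2+r^{-2}\chi^2\big)\le C\Big(\delta^{-1}+\kappa^2\int_{\Gamma(1/\kappa)}r^{-2}\Big).
\]
At $k=\ri\kappa$ all quantities are real, and Lemma \ref{lem:energy} gives $\int r^{-2}|\nabla v|^2\le W_x(\ri\kappa)$. Away from $x$, the equation $(-\Delta+\kappa^2)(a_{\ri\kappa}v)=\psi_{\ri\kappa}$ can be written as
\[
a_{-\ri\kappa}\psi_{\ri\kappa}=-\nabla\cdot(r^{-2}\nabla v)+2\kappa r^{-2}\partial_rv .
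\]
Testing with $\chi$,
\[
W_x(\ri\kappa)=\int r^{-2}\nabla v\cdot(\nabla\chi+2\kappa\chi\nabla r)\le CW_x(\ri\kappa)^{1/2}X^{1/2}.
\]
So $W_x(\ri\kappa)\le CX$, which proves the bound.

In the screen case take $k=\kappa$. By \eqref{coer},
$\|\psi_k\|^2_{H^{-1}_k}\le\sqrt2|W_x(k)|\le\sqrt2\|\psi_k\|_{H^{-1}_k}\|\chi a_{-k}\|_{H^1_k}$.
Hence $|W_x(k)|\le\sqrt2\|\chi a_{-k}\|^2_{H^1_k}\le CX$, and we conclude by \eqref{recip}.
\end{proof}

For $\kappa\le k\le2\kappa$ put $B(\bk):=\|w_\bk\|_{\kappa,\Gamma(1/\kappa)}$. Testing the first equation in \eqref{sym} with $\chi_\kappa f$ gives
\begin{equation}\label{pair}
|\langle\phi_\bk,f\rangle|\le CB(\bk)\,\|f\|_{\kappa,\Gamma(1/\kappa)},\qquad f\in H^1_{\rm loc}(\R^3).
\end{equation}

\begin{cor}\label{cor:local}
Let $\Gamma$ be a $d$-set, $1<d<2$, and let $\kappa\ge1$. Then, for every $y\in\R^3$,
\begin{equation}\label{local}
\Ek\|w_\bk\|^2_{\kappa,B_{2/\kappa}(y)}\le C\kappa^{-1}\big(1+\kappa\dist(y,\Gamma)\big)^{d-2}.
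\end{equation}
Consequently $\Ek B^2\le C\kappa^{d-1}$.
\end{cor}
\begin{proof}
Let $\zeta$ be a cut-off for $B_{2/\kappa}(y)$ at scale $1/\kappa$. The function $\zeta^2\,\overline{(w_\bk-\chi_\kappa e_\bk)}$ vanishes on $\Gamma$. Testing \eqref{sym} with it gives the Caccioppoli inequality
\[
\|w_\bk\|^2_{\kappa,B_{2/\kappa}(y)}\le C\kappa^2\int_{B_{3/\kappa}(y)}\big(|w_\bk|^2+\mathbf 1_{\Gamma(1/\kappa)}\big).
\]
Write $\delta(x)=\dist(x,\Gamma)$. Since $d<2$, summing \eqref{vol} over dyadic values of $r$, and of $t$, gives respectively
\[
\kappa\int_{\Gamma(1/\kappa)}\frac{\rd z}{|x-z|^2}\le C(1+\kappa\delta(x))^{d-2},\qquad
\int_{B_{3/\kappa}(y)}\frac{\rd x}{\kappa\delta(x)}\le\frac{C\kappa^{-3}}{1+\kappa\delta(y)} .
\]
As $|\Gamma|=0$ and $d>1$, Proposition \ref{prop:key} yields \eqref{local}. Finally, $\Gamma(1/\kappa)$ is covered by $C\kappa^d$ balls of radius $2/\kappa$.
\end{proof}

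\section{$k$-explicit analysis of the forward amplitude}\label{sec:forward}
Fix $\theta$ and $\kappa>0$. Let $\phi$ be the density for the wavenumber $k=\ri\kappa$ and the incident field $e(y)=\re^{-\kappa\theta\cdot y}$, and put
\[
\nu:=\phi/e,\qquad G(z):=\frac{\re^{-\kappa(|z|-\theta\cdot z)}}{4\pi|z|}.
\]
Then $G*\nu=(\cS_{\ri\kappa}\phi)/e$ equals $1$ on $\Gamma$, $(-\Delta+2\kappa\theta\cdot\nabla)(G*\nu)=\nu$, and $F_\theta(\ri\kappa)=\langle\nu,1\rangle$.

\begin{lem}\label{lem:imag}
The distribution $\nu$ is a positive measure, and $0\le G*\nu\le1$. For $\kappa\ge1$,
\begin{equation}\label{Fup}
F_\theta(\ri\kappa)\le C\kappa,\qquad F_\theta(\ri\kappa)\le C_0\,\kappa^2|\Gamma(1/\kappa)|,
\end{equation}
with $C_0$ absolute. The function $-F_\theta(k)/k$ is Herglotz, and
\begin{equation}\label{disp}
\frac{F_\theta(\ri\kappa)-F_\theta(0)}\kappa=\frac2\pi\int_0^\infty\frac{\kappa\,\sigma(k\theta)}{k^2+\kappa^2}\,\rd k .
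\end{equation}
\end{lem}
\begin{proof}
Let $w=\cS_{\ri\kappa}\phi\in H^1(\R^3)$. The function $f=(w-e)^+$ vanishes on $\Gamma$. It lies in $H^1(\R^3)$, because $f\le|w|$ and $|\nabla f|\le|\nabla w|+\kappa|w|$. Test the equation $(-\Delta+\kappa^2)(w-e)=\phi$ with $f$ times cut-offs tending to $1$. This gives $\|f\|_{H^1_\kappa}=0$, so $h:=e-w\ge0$. For $0\le\zeta\in C_0^\infty(\R^3)$, testing with $\zeta\min(h/\eps,1)$, which vanishes on $\Gamma$, gives
\[
\int(\nabla h\cdot\nabla\zeta+\kappa^2h\zeta)\min(h/\eps,1)\le0 .
\]
As $\eps\to0$ the left side tends to $-\langle\phi,\zeta\rangle$. So $\phi\ge0$ and $0\le w\le e$.

It follows that $F_\theta(\ri\kappa)=\langle\nu,\chi\rangle\le\|\Delta\chi+2\kappa\theta\cdot\nabla\chi\|_{L^1}$ for any cut-off $\chi$ for $\Gamma$. Cut-offs at scales $1$ and $1/\kappa$ give \eqref{Fup}.

Take $x=-R\theta$ in the proof of Proposition \ref{prop:key}. As $R\to\infty$, $R\re^{\mp\ri kR}a_{\pm k}\to\re^{\pm\ri k\theta\cdot y}$ in $C^1$ near $\Gamma$. Hence $R^2W_x(k)\to F_\theta(k)$, and $-F_\theta(k)/k$ is Herglotz. It is analytic across $\R\setminus\{0\}$, with imaginary part $\sigma(|k|\theta)$ there by \eqref{opt} and conjugation, and it has residue $-F_\theta(0)$ at $0$. By \eqref{Fup} its Herglotz representation has no linear term. The imaginary part of that representation at $\ri\kappa$ is \eqref{disp}.
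\end{proof}

For real, compactly supported $\psi,\psi'\in H^{-1}(\R^3)$ define
\[
J(\psi,\psi'):=\tfrac12\big(\langle\psi,G*\psi'\rangle+\langle\psi',G*\psi\rangle\big),\qquad J(\psi):=J(\psi,\psi).
\]
If $\theta$ is replaced by $s\theta$ with $0<s<1$, then $G$ is integrable and acts as the Fourier multiplier $(|\xi|^2+2\ri s\kappa\theta\cdot\xi+(1-s^2)\kappa^2)^{-1}$, of modulus at most $|\xi|^{-2}$. Letting $s\to1$ we get
\begin{equation}\label{JF}
J(\psi)=\int_{\R^3}\frac{|\xi|^2\,|\hat\psi(\xi)|^2}{|\xi|^4+4\kappa^2(\theta\cdot\xi)^2}\,\rd\xi\ \ge0 .
\end{equation}
Now let $\Gamma$ be a $d$-set. Since $G*\nu=1$ on $\Gamma$, we have $J(\nu)=F_\theta(\ri\kappa)$. Since $\mu,\nu,G\ge0$,
\begin{equation}\label{second}
1=\langle\mu,G*\nu\rangle\le2J(\mu,\nu)\le2\big(J(\mu)F_\theta(\ri\kappa)\big)^{1/2}.
\end{equation}
The mean of $G(z)$ over $\theta$ is $(1-\re^{-2\kappa|z|})/(8\pi\kappa|z|^2)$. Therefore
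\begin{equation}\label{Flow}
\frac1{4\pi}\int_{\Sp}\frac{\rd\theta}{F_\theta(\ri\kappa)}\le\iint\min\Big(\frac1{|x-y|},\frac1{\kappa|x-y|^2}\Big)\rd\mu\,\rd\mu\le\frac C{\kappa\,m(\kappa)},\qquad\kappa\ge2,
\end{equation}
where $m(\kappa):=\kappa^{d-2}$, $1/\log\kappa$ or $1$, according as $d<2$, $d=2$ or $d>2$.

\begin{prop}\label{prop:F}
Let $\Gamma$ be a $d$-set, $d>1$. For $\kappa\ge2$ and $\eta>0$,
\[
\Ek\sigma\le C\kappa^{\min(d-2,0)},\qquad\Pk\big(|F|<\eta\,\kappa\,m(\kappa)\big)\le C\eta^{1/2}.
\]
\end{prop}
\begin{proof}
Apply \eqref{herg} to $-F_\theta(k)/k$. With \eqref{Fup} and \eqref{vol} this gives the first bound. With \eqref{Flow} it gives $\Ek|F|^{-1/2}\le C(\kappa m(\kappa))^{-1/2}$, and hence the second.

In the screen case the first bound follows from \eqref{apriori} and \eqref{opt}. For the second, \eqref{var} with $\psi=e_\bk\mu$ gives $1/|F(\bk)|\le\cE(e_\bk\mu)$. Put $\tilde\theta=(\theta_1,\theta_2)$. For $\xi\in\R^2$,
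\[
\int_{\Sp}\frac{|\theta_3|\,\rd\theta}{|Z(\xi+k\tilde\theta)|}=\frac2k\int_{|s|<1}\frac{\rd s}{\big|1-|s+\xi/k|^2\big|^{1/2}}\le\frac C{(k^2+|\xi|^2)^{1/2}} .
\]
So $\int_{\Sp}|\theta_3|\,|F(k\theta)|^{-1}\rd\theta\le Ck^{1-d}$, by \eqref{mu}. Discard the directions with $|\theta_3|<\eta^{1/2}$ and apply Markov's inequality to the rest.
\end{proof}

\section{The cross section of a $d$-set}\label{sec:dim}
Proposition \ref{prop:F} bounds $|F|$ from below, whereas $\sigma$ involves only $\im F$. To close the gap we use the fact that the far-field patterns for all incident directions lie near a single space of controlled dimension.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The upper bounds follow from Proposition \ref{prop:F} and Markov's inequality.

For each $k$ we choose below a finite-dimensional space $Y\subset C(\Sp)$. Let $\Pi$ be the orthogonal projection of $L^2(\Sp)$ onto $Y$. Let $\Lambda:=\sum_l|y_l|^2$, where $(y_l)$ is an orthonormal basis of $Y$, so that $\int_{\Sp}\Lambda=\dim Y$. Define
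\[
R(y,\cdot):=(I-\Pi)\big[\omega\mapsto\re^{-\ri k\omega\cdot y}\big],\qquad y\in\R^3 .
\]
Then $F(\bk)=-4\pi[\Pi u^\infty(\bk,\cdot)](\theta)+\langle\phi_\bk,R(\cdot,\theta)\rangle$, and so
\begin{equation}\label{split}
|F(\bk)|\le4\pi\big(\Lambda(\theta)\sigma(\bk)\big)^{1/2}+T(\bk),\qquad T(\bk):=|\langle\phi_\bk,R(\cdot,\theta)\rangle| .
\end{equation}
Fix $\eta>0$ so that $|F|\ge\eta\kappa m(\kappa)$ outside a set of $\Pk$-measure $\eps/3$.

Suppose that $d<2$. Cover $\Gamma(1/\kappa)$ by $C\kappa^d$ balls $B_{2/\kappa}(x_j)$. Let $Y$ be spanned by the functions $\re^{-\ri k\omega\cdot x_j}q(\omega)$, where $q$ is a polynomial of degree at most $n$. Then $\dim Y\le C_n\kappa^d$. Taylor expansion of $\re^{-\ri k\omega\cdot(y-x_j)}$ shows that
\[
\int_{\Sp}\big(|\nabla_yR(y,\theta)|^2+\kappa^2|R(y,\theta)|^2\big)\rd\theta\le\eps_n^2\kappa^2,\qquad y\in\Gamma(1/\kappa),
\]
with absolute constants $\eps_n\to0$. By \eqref{pair}, Corollary \ref{cor:local} and the Cauchy--Schwarz inequality, $\Ek T\le C\eps_n\kappa^{d-1}$. Fix $n$ so large that $\Ek T\le\eps\eta\kappa m(\kappa)/6$.

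Suppose that $d\ge2$. Let $Y$ consist of the restrictions to $\Sp$ of polynomials of degree at most $n\kappa$, so that $\dim Y\le C_n\kappa^2$. For a large fixed $n$, Taylor expansion bounds the $L^2(\Sp)$ norms of $R(y,\cdot)$ and $\nabla_yR(y,\cdot)$ by $C\re^{-\kappa}$ for $y\in\Gamma(2)$. Let $\chi$ be a cut-off for $\Gamma(1)$ at scale $1$. As $R(\cdot,\theta)$ solves \eqref{he} in $\R^3$,
\[
\langle\phi_\bk,R\rangle=-\int w_\bk\,(2\nabla\chi\cdot\nabla R+R\Delta\chi).
\]
On the support of $\nabla\chi$, Proposition \ref{prop:key} gives $\Ek|w_\bk|^2\le C\kappa$. So again $\Ek T\le\eps\eta\kappa m(\kappa)/6$, provided $\kappa$ is large.

In both cases, outside two further sets of measure $\eps/3$, we have $T\le\eta\kappa m(\kappa)/2$ and $\Lambda\le C_n\kappa^{\min(d,2)}/\eps$. Then \eqref{split} gives $\sigma\ge c_\eps\,\kappa^{2-\min(d,2)}m(\kappa)^2$, as claimed.
\end{proof}

\section{Self-similar scatterers}\label{sec:ss}
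In this section $\Gamma$ is self-similar and $1<d<2$. For a word $\bm=(m_1,\dots,m_n)$ let $s_\bm=s_{m_1}\circ\dots\circ s_{m_n}$, with linear part $L_\bm=\rho_\bm O_\bm$, and let $\Gamma_\bm=s_\bm(\Gamma)$. The restriction of $\mu$ to $\Gamma_\bm$ is $\rho_\bm^d$ times the image of $\mu$ under $s_\bm$. By a change of variables, the forward amplitude of $\Gamma_\bm$ on its own is
\begin{equation}\label{scale}
F_\bm(\bk)=\rho_\bm F(L_\bm^T\bk).
\end{equation}

\subsection{Almost additivity}
We first record a standard consequence of the open set condition.

\begin{lem}\label{lem:osc}
There is $0<\gamma\le1-d/2$ such that $\int_{\Gamma_\bm}\dist(y,\Gamma_{\bm'})^{-2\gamma}\,\rd\mu(y)<\infty$ whenever $\bm\ne\bm'$ have the same length. If the sets $s_m(\Gamma)$ are disjoint, we can take $\gamma=1-d/2$.
\end{lem}
\begin{proof}
The last claim is clear. In general, by Schief's theorem \cite{Sch} we may assume that $U$ meets $\Gamma$, so $\Gamma_{\mathbf v}\subset U$ for some word $\mathbf v$, of length $l$ say. A $\mu$-random point has an address whose letters are independent, with probabilities $\rho_m^d$. If one of its first $j$ blocks of length $l$ equals $\mathbf v$, its distance from $\R^3\setminus U$ is at least $c(\min_m\rho_m)^{jl}$. The probability that none does is $(1-\rho_{\mathbf v}^d)^j$. Hence $\dist(\cdot,\R^3\setminus U)^{-2\gamma}$ is $\mu$-integrable for small $\gamma$. It remains to note that $\Gamma_{\bm'}\subset s_{\bm'}(\overline U)$ does not meet $s_\bm(U)$.
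\end{proof}

\begin{lem}\label{lem:add}
Fix $n$. Denote by $\Gamma_j$, $j=1,\dots,M^n$, the sets $\Gamma_\bm$ with $\bm$ of length $n$, by $F_j$ their forward amplitudes, and by $\delta_n$ their largest diameter. Choose $x_j\in\Gamma_j$. Then, for $\kappa\ge1$,
\begin{gather}
\Ek\Big|F-\sum_jF_j\Big|\le C_n\kappa^{d-1-\gamma},\label{add1}\\
\Ek\sup_{\|b\|_{C^1}\le1}\Big|\langle\phi_\bk,b\,e_{-\bk}\rangle-\sum_jb(x_j)F_j(\bk)\Big|\le\big(C\delta_n+C_n\kappa^{-\gamma}\big)\kappa^{d-1},\label{add2}
\end{gather}
where $C$ does not depend on $n$.
\end{lem}
\begin{proof}
Let $\phi_j^\pm$ be the densities for the scatterer $\Gamma_j$ and the incident waves $e_{\pm\bk}$, and let $w_j:=\cS_k\phi_j^-$. Both $\cS_k\phi_j^+$ and $\cS_k\phi_\bk$ equal $e_\bk$ on $\Gamma_j$. So, by \eqref{sym},
\[
F_j(\bk)=\langle\phi_j^+,w_j\rangle=\langle\phi_j^-,e_\bk\rangle=\langle\phi_\bk,w_j\rangle .
\]
With $e=e_{-\bk}$ and $b_j=b(x_j)$, the difference in \eqref{add2} is therefore $\langle\phi_\bk,be-\sum_lb_lw_l\rangle$.

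Let $N_j=\Gamma_j(1/\kappa)$, let $\zeta_j$ be a cut-off for $\Gamma_j$ at scale $1/\kappa$, and put
\[
\eta_j:=\zeta_j\prod_{l\ne j}(1-\zeta_l),\qquad\eta_0:=1-\prod_l(1-\zeta_l)-\sum_{j\ge1}\eta_j .
\]
These functions sum to $1$ near $\Gamma$, and $\eta_0$ vanishes outside $N_0:=\bigcup_{j\ne l}N_j\cap N_l$. For $j\ge1$ the distribution $\eta_j\phi_\bk$ is supported in $\Gamma_j$, where $w_j=e$. Hence $\langle\phi_\bk,\eta_j(e-w_j)\rangle=0$, and the difference equals $\langle\phi_\bk,\Psi\rangle$ with
\[
\Psi:=\eta_0\Big(be-\sum_lb_lw_l\Big)+\sum_{j\ge1}\eta_j\Big((b-b_j)e-\sum_{l\ne j}b_lw_l\Big).
\]
For every $l$ we have $N_0\subset\bigcup_{j\ne l}N_j$, so $w_l$ enters $\Psi$ only on that union. A point outside $N_0$ lies in at most one $N_j$, and near such a point $\eta_j=\zeta_j$. Also $|b-b_j|\le\delta_n+1/\kappa$ on $N_j$. Thus
\begin{equation}\label{Psi}
\|\Psi\|_{H^1_\kappa}\le C(\delta_n+\kappa^{-1})\kappa^{(d-1)/2}+C_n\sum_{j\ne l}\Big(\kappa|N_j\cap N_l|^{1/2}+\|w_l\|_{\kappa,N_j}\Big),
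\end{equation}
and the first term is absent if $b=1$.

Cover $N_j$ by the balls of radius $2/\kappa$ centred at a maximal $1/\kappa$-separated subset of $\Gamma_j$. Apply \eqref{local} to the $d$-set $\Gamma_l$ on each ball, noting that $\Pk$ is invariant under $\bk\mapsto-\bk$. Summing, and using Lemma \ref{lem:osc},
\[
\kappa^2|N_j\cap N_l|+\Ek\|w_l\|^2_{\kappa,N_j}\le C_n\kappa^{d-1}\int_{\Gamma_j}\big(1+\kappa\dist(y,\Gamma_l)\big)^{d-2}\rd\mu(y)\le C_n\kappa^{d-1-2\gamma}.
\]
Both claims now follow from \eqref{pair}, \eqref{Psi}, Corollary \ref{cor:local} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The renewal equation}
Define $\mathcal Th(\bk):=\sum_m\rho_m^dh(L_m^T\bk)$, and call a function \emph{invariant} if it satisfies \eqref{inv}. We need a renewal theorem which allows rotations and errors that are small only in mean.

\begin{lem}\label{lem:renew}
Let $h$ be continuous on $\R^3\setminus\{0\}$, with $\Ek|h-\mathcal Th|\le C\kappa^{-\gamma}$ for $\kappa\ge1$. Then there is an invariant $A$ with $\sup_\kappa\Ek|A|<\infty$ and $\Ek|h-A|\to0$.
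\end{lem}
\begin{proof}
Multiplying by a cut-off, we may assume that $h=0$ for $|\bk|\le1$. Use a radial partition of unity to write $h-\mathcal Th=\sum_{j\ge0}z_j$, with $z_j$ continuous and supported in $2^{j-1}\le|\bk|\le2^{j+1}$. Then $h=\sum_jh_j$, where
\[
h_j:=\sum_{n\ge0}\mathcal T^nz_j=\sum_\bm\rho_\bm^d\,z_j\circ L_\bm^T,
\]
all sums being locally finite. We have $\Ek|z_j\circ L_\bm^T|=\E_{\rho_\bm\kappa}|z_j|$, which vanishes unless $2^{j-2}\le\rho_\bm\kappa\le2^{j+1}$. The sum of $\rho_\bm^d$ over these words is bounded, because each infinite word has boundedly many of them as prefixes. Hence $\sup_\kappa\Ek|h_j|\le C2^{-j\gamma}$.

It suffices to find, for each $j$, a continuous invariant $A_j$ with $h_j-A_j\to0$ uniformly at infinity. Indeed, $\Ek|A_j|$ is unchanged when $\kappa$ is divided by $\rho_1$, so it is also at most $C2^{-j\gamma}$, and $A=\sum_jA_j$ has the required properties.

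Fix $j$ and put $H(t,\theta):=h_j(\re^t\theta)$. The same count of words shows that $H$ is bounded and uniformly continuous on $\R\times\Sp$. Let $\tau_m=\log(1/\rho_m)$, and let $U_mf=f\circ O_m^T$, which is unitary on $L^2(\Sp)$. For large $t$,
\begin{equation}\label{hom}
H(t)=\sum_m\rho_m^d\,U_mH(t-\tau_m).
\end{equation}
For any continuous solution of \eqref{hom}, the quantity $\mathcal N_H(t):=\sum_m\rho_m^d\int_{t-\tau_m}^t\|H(s)\|_{L^2}^2\,\rd s$ satisfies
\[
\mathcal N_H'(t)=-\sum_m\rho_m^d\,\|U_mH(t-\tau_m)-H(t)\|^2_{L^2}\le0 .
\]
The right side is thus integrable at $+\infty$. By the Arzel\`a--Ascoli theorem there are $t_n\to\infty$ such that $H(\cdot+t_n)$ converges locally uniformly, and the limit $H_\infty$ must be invariant. So are its translates $H_n:=H_\infty(\cdot-t_n)$. Along a subsequence these converge locally uniformly to an invariant $A_j$, and by invariance the convergence is uniform. Since $H-H_n$ solves \eqref{hom},
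\[
\limsup_{t\to\infty}\mathcal N_{H-A_j}(t)^{1/2}\le\mathcal N_{H-H_n}(t_n)^{1/2}+C\|H_n-A_j\|_\infty\longrightarrow0\quad\text{as }n\to\infty .
\]
By uniform continuity, $H-A_j\to0$ uniformly as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $h(\bk):=k^{1-d}F(\bk)$. By \eqref{scale}, $k^{1-d}F_\bm(\bk)=\rho_\bm^dh(L_\bm^T\bk)$. So \eqref{add1} with $n=1$ is the hypothesis of Lemma \ref{lem:renew}. The lemma provides $A$, and \eqref{opt} gives \eqref{law}.

By invariance, $\Ek|k^{1-d}F_\bm-\rho_\bm^dA|\to0$ for each $\bm$. The sum of $\rho_\bm^db(x_\bm)$ over words of length $n$, with $x_\bm\in\Gamma_\bm$, differs from $\int b\,\rd\mu$ by at most $\delta_n$. By \eqref{add2}, the upper limit of the mean in \eqref{kirch} is therefore at most $C\delta_n$ for every $n$, and so is zero.

The distribution of $p$ under $\Pk$ is unchanged when $\kappa$ is divided by $\rho_1$. Hence Theorem \ref{thm:dim} and \eqref{law}, applied along the sequence $\kappa\rho_1^{-n}$, show that $\Pk(p\le0)\le\eps$ for every $\eps>0$.

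Finally, if $L_m=\rho I$ then $\mathcal Th(\bk)=h(\rho\bk)$. Telescoping gives $\Ek|h-h(\rho^{-n}\,\cdot)|\le C\kappa^{-\gamma}$ for all $n$, and letting $n\to\infty$ gives the stated rate.
\end{proof}

\begin{example}\label{ex:osc}
Log-periodic oscillation occurs for every $d\in(1,2)$. Let $N$ be a large integer and $\rho=N^{-2/d}$, so that $N\rho$ is small. Let $\Gamma$ be the screen generated by the $N^2$ maps $x\mapsto\rho x+(a_1,a_2,0)/N$, with $a_1,a_2\in\{0,\dots,N-1\}$. Use a bar for the mean over $\theta$. If $\bar p(k)$ were constant, then by the screen case of \eqref{law} and by \eqref{disp}, $\kappa^{1-d}\bar F(\ri\kappa)$ would converge as $\kappa\to\infty$.

In what follows, constants do not depend on $N$ or $j$. For $\kappa=\rho^{-j}$, \eqref{Fup} gives $\kappa^{1-d}\bar F(\ri\kappa)\le C$. Now take $\kappa=N\rho^{-j}$. The pairs $(x,y)$ whose addresses first differ in place $i+1$ contribute at most $C\rho^{(d-1)i}$ to $\iint|x-y|^{-1}\rd\mu\,\rd\mu$, and at most $C\rho^{(d-2)i}\log N$ to $\iint|x-y|^{-2}\rd\mu\,\rd\mu$. Use the first bound for $i>j$ and the second for $i\le j$. The first inequality in \eqref{Flow} and Jensen's inequality give
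\[
\kappa^{d-1}/\bar F(\ri\kappa)\le C\big((N\rho)^{d-1}+N^{d-2}\log N\big).
\]
The right side tends to zero as $N\to\infty$. So $\bar p$ is non-constant for all large $N$.
\end{example}

\section{Planar screens}\label{sec:screen}
In this section the screen $\Gamma$ is a $d$-set with $1<d<2$, $k\ge2$, and $|\theta_3|\ge t>0$. Constants may depend on $t$. We put $\beta:=k^{1-d}|F(\bk)|$, so that $\beta\le C$ by \eqref{apriori}.

\begin{lem}\label{lem:angle}
For $1/k\le\alpha\le2$,\quad $c\,\beta^4k^{d-2}\alpha^{2-d}\le\sigma_\alpha(\bk)\le Ck^{d-2}\alpha^{2-d}$.
\end{lem}
\begin{proof}
Regard $\psi:=e_{-\bk}\phi_\bk$ as a distribution on $\R^2$, and let $I(Q):=\int_{|q|\le Q}|\hat\psi|^2\rd q$. By \eqref{apriori}, $\|\psi\|^2_{H^{-1/2}_k}\le Ck^{d-1}$. We claim that
\begin{equation}\label{IQ}
c\,\beta^4k^{2d-2}Q^{2-d}\le I(Q)\le Ck^{2d-2}Q^{2-d},\qquad t^2/8\le Q\le k .
\end{equation}

For the upper bound we may assume $Q\ge1$. Let $b\in L^2(\R^2)$ have Fourier transform supported in $|q|\le Q$, and extend $b$ to $\R^3$ independently of $x_3$. Tile the plane by squares $S$ of side $1/Q$. The Sobolev inequality on each square gives $\sum_S\sup_S(|b|^2+Q^{-2}|\nabla b|^2)\le CQ^2\|b\|_{L^2(\R^2)}^2$. With \eqref{vol}, this yields $\|\chi_kb\|_{H^1_k}^2\le Ck^{d-1}Q^{2-d}\|b\|_{L^2(\R^2)}^2$. Since $\langle\psi,b\rangle=\langle\psi,\chi_kb\rangle$, the upper bound follows by duality.

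For $Q'\ge k$ we also have $I(Q')\le Ck^{d-1}Q'$. Hence $I(Q')\le Ck^{2d-2}Q^{1-d}Q'$ for all $Q'\ge Q$, and
\[
\int_{|q|>Q}|q|^{-4}|\hat\psi|^2\,\rd q\le Ck^{2d-2}Q^{-2-d}.
\]
For $K\ge1$ let $\chi$ be a cut-off for $\Gamma$ in $\R^2$ at scale $K/Q$. Then $\|\chi\|_{L^2}^2\le CK^2Q^{d-2}$ and $\|\Delta\chi\|_{L^2}^2\le CK^{-2}Q^{d+2}$. Splitting $F=\langle\psi,\chi\rangle$ at $|q|=Q$ gives
\[
\beta k^{d-1}\le CKQ^{d/2-1}I(Q)^{1/2}+Ck^{d-1}/K .
\]
If $\beta>0$, take $K$ to be a large multiple of $1/\beta$. This completes the proof of \eqref{IQ}.

With $q=k(\tilde\omega-\tilde\theta)$ we have $|u^\infty(\bk,\omega)|=|\hat\psi(q)|/2$ and $\rd\omega=\rd q/(k^2|\omega_3|)$. If $\alpha\le t/2$, then $|\omega_3|\ge t/2$ on the cap $|\omega-\theta|\le\alpha$, and the image of the cap lies between the discs $|q|\le tk\alpha/4$ and $|q|\le k\alpha$. So \eqref{IQ} gives the result for $\min(1/k,t/2)\le\alpha\le t/2$. For larger $\alpha$ use $\sigma_{t/2}\le\sigma_\alpha\le\sigma\le Ck^{d-2}$.
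\end{proof}

To bound $\beta$ from below for a fixed direction, we use in \eqref{var} a density whose Fourier transform nearly vanishes on the circle where $Z=0$.

\begin{lem}\label{lem:every}
For every $\eps>0$ there is $c_\eps>0$ such that $\beta\ge c_\eps k^{-8\eps}$ for all large $k$.
\end{lem}
\begin{proof}
For polynomials $q$ on $\R^2$ of degree at most $n$,
\begin{equation}\label{remez}
\sup_{B_s(x)}|q|\le C_ns^{-d}\int_{B_s(x)}|q|\,\rd\mu,\qquad x\in\Gamma,\quad0<s\le1
\end{equation}
(cf.\ \cite[Chap.~II]{JW}). Otherwise, rescaling and passing to a limit, we would find a non-zero polynomial whose zero set carries a non-zero measure $\mu'$ with $\mu'(B_s(y))\le Cs^d$ for all $y$ and $s$. This is impossible, since $d>1$.

Let $x_1,\dots,x_N$ be a maximal $1/k$-separated subset of $\Gamma$, so that $ck^d\le N\le Ck^d$. Put $\delta=k^{-\eps}$, which is less than $1/2$ for large $k$, and fix $n\ge2$ with $\eps(n-1)\ge1$. By \eqref{remez} and the Hahn--Banach theorem there are functions $f_j$, supported in the disjoint discs $B_{\delta/k}(x_j)$, such that
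\[
\int qf_j\,\rd\mu=(q+k^{-2}\Delta q)(x_j)\quad\text{if }\deg q\le n,\qquad\|f_j\|_\infty\le C_n\delta^{-2}(k/\delta)^d .
\]
By Taylor's theorem,
\[
\int\re^{-\ri\xi\cdot(y-x_j)}f_j\,\rd\mu=1-|\xi|^2/k^2+O(\delta^{n-1}),\qquad|\xi|\le2k,
\]
and $\delta^{n-1}\le1/k$. Let $\psi:=\sum_je_\bk(x_j)f_j\,\mu$. Then $\langle\psi,e_{-\bk}\rangle=N(\theta_3^2+O(1/k))$.

As the $x_j$ are $1/k$-separated, $\int_{|\xi|\le2k}|\sum_jc_j\re^{-\ri\xi\cdot x_j}|^2\rd\xi\le Ck^2\sum_j|c_j|^2$. On $|\xi|\le2k$ we have $(1-|\xi|^2/k^2)^2/|Z|\le C/k$, and the integral of $1/|Z|$ is at most $Ck$. So this region contributes at most $C_n(kN+N^2/k)\le C_nk^{d+1}$ to $\cE(\psi)$. By \eqref{mu}, the region $|\xi|>2k$ contributes at most $C\|\psi\|^2_{H^{-1}_k}\le C_n\delta^{-8}k^{d+1}$. Now \eqref{var} gives $|F(\bk)|\ge c_\eps\delta^8k^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screen}]
Part (i) is the screen case of \S\S\ref{sec:field}--\ref{sec:ss}. Part (ii) follows from Lemma \ref{lem:angle}, with $\alpha=2$, and Lemma \ref{lem:every}. For (iii), the screen case of Proposition \ref{prop:F} provides $t,\eta>0$, independent of $k$, such that $|\theta_3|\ge t$ and $\beta\ge\eta$ outside a set of directions of measure $\eps$. Now apply Lemma \ref{lem:angle}.
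\end{proof}

\section{Scatterers of dimension at least two}\label{sec:shadow}
We return to the notation of \S\ref{sec:forward}. By \eqref{disp}, our task is to find the limit of $F_\theta(\ri\kappa)/\kappa$. For a measure or integrable function $f$ on $\R^3$, we write $\pi_\theta f$ for its push-forward to $\theta^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
Fix $\theta$. By \eqref{Fup}, any sequence $\kappa\to\infty$ has a subsequence along which $\nu/(2\kappa)$ converges weakly to a measure $\lambda$ on $\Gamma$. The integral of $2\kappa G$ over the plane $\theta\cdot z=s$ is $\re^{-\kappa(|s|-s)}$, and $G$ is exponentially small away from the half-line $[0,\infty)\theta$. So $2\kappa G$ tends vaguely to length measure on that half-line. If $0\le f\in C_0^\infty(\R^3)$ is supported where $\theta\cdot y>\max_{x\in\Gamma}\theta\cdot x$, Lemma \ref{lem:imag} gives
\[
\int f\ge\int f\,(G*\nu)\longrightarrow\int\pi_\theta f\;\rd(\pi_\theta\lambda).
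\]
Hence $\pi_\theta\lambda$ has a density $\ell$ with $0\le\ell\le\mathbf 1_{\pi_\theta\Gamma}$, and $F_\theta(\ri\kappa)/(2\kappa)\to\int\ell$ along the subsequence.

(i) By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat}, $|\pi_\theta\Gamma|=0$ for almost every $\theta$. For these directions $F_\theta(\ri\kappa)/\kappa\to0$. The claim follows from \eqref{herg}, \eqref{Fup} and dominated convergence.

(ii) We show that, for almost every $\theta$, every such $\ell$ equals $\mathbf 1_{\pi_\theta\Gamma}$. Write $\tau=\theta\cdot\xi$. The weight $\kappa|\xi|^2/(|\xi|^4+4\kappa^2\tau^2)$ is at most $1/(4|\tau|)$, and its integral along any line parallel to $\theta$ is at most $\pi$. Use the first fact for $|\tau|>1$, and the second, with the one-dimensional Sobolev inequality, for $|\tau|\le1$. Then \eqref{JF} gives
\[
\sup_\kappa\kappa J(\psi)\le C\int\frac{|\hat\psi|^2+|\nabla\hat\psi|^2}{1+|\theta\cdot\xi|}\,\rd\xi .
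\]
Fix $s$ with $(3-d)/2<s<1/2$, so that $\mu\in H^{-s}(\R^3)$. For $\psi$ supported in $\Gamma(1)$, the integral of the right side over $\theta$ is at most $C\|\psi\|_{H^{-s}}^2$. We can therefore choose mollifications $\mu_j\to\mu$ such that $\sup_\kappa\kappa J(\mu-\mu_j)\to0$ for almost every $\theta$. Also, since $d>2$, for almost every $\theta$ the measure $\pi_\theta\mu$ has a density $\varrho$ \cite[Theorem 9.7]{Mat}, and then $\pi_\theta\mu_j\to\varrho$ in $L^1$. Fix $\theta$ with both properties. By \eqref{second} and \eqref{Fup},
\[
1\le2J(\mu,\nu)\le2J(\mu_j,\nu)+C\big(\kappa J(\mu-\mu_j)\big)^{1/2}.
\]
Along our subsequence $2J(\mu_j,\nu)\to\int\ell\,\pi_\theta\mu_j$. Letting $j\to\infty$ gives $\int\ell\varrho\ge1=\int\varrho$. So $\ell=1$ almost everywhere on $\{\varrho>0\}$.

Next we use a familiar density argument (cf.\ \cite{PSS}). A disc of small radius $r$ centred on $\pi_\theta\Gamma$ contains $\pi_\theta\Gamma_\bm$ for some word with $\rho_\bm\ge cr$. The projection of $\mu|_{\Gamma_\bm}$ is dominated by $\pi_\theta\mu$, so it has a density. It is also a multiple of a similar copy, with ratio $\rho_\bm$, of one of the finitely many measures $\pi_{O_\bm^T\theta}\mu$. Hence $\{\varrho>0\}$ occupies a fixed proportion of the disc. By Lebesgue's density theorem, $\varrho>0$ almost everywhere on $\pi_\theta\Gamma$.

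Thus $F_\theta(\ri\kappa)/\kappa\to2|\pi_\theta\Gamma|$. By the Hardy--Littlewood Tauberian theorem for the Stieltjes transform \cite[Chap.~V]{Wid}, if $f\ge0$ and $\frac2\pi\int_0^\infty\kappa f(k)(k^2+\kappa^2)^{-1}\rd k\to L$, then $\kappa^{-1}\int_0^\kappa f\to L$. Applying this to \eqref{disp} completes the proof.
\end{proof}

\end{document}
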